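\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conjS}{Strengthened Saxl Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\la}{\lambda}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\DD}{{\bf D}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Sp}{{\bf S}}
\newcommand{\MM}{{\bf M}}
\newcommand{\hooks}{\widehat{\rho}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Rook paths and the 2-modular Saxl square}
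\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessenrodt, Bowman and Sutton conjectured that in characteristic 2 the tensor square of the staircase Specht module has every indecomposable projective module as a summand. We prove that the projective cover of a simple module is a summand whenever that module has non-zero trace on a permutation whose cycle type is obtained by merging principal hook lengths of the staircase. We deduce the conjecture for every partition of $n$ with at most $c\sqrt n$ parts whose $j$th smallest part is at least $Cj$ for all $j$, and for every two-part partition once $n$ is large. The full conjecture remains open.
\end{abstract}

\section*{Introduction}

Let $\rho=(k,k-1,\dots,1)$ be the staircase partition of $n=k(k+1)/2$. Saxl's conjecture asserts that the square of the character $\chi^\rho$ contains every irreducible character of $\Sn$. It was recently proved in \cite{OAI26}; see also the exposition \cite{Slo26}. This paper is about the stronger assertion in characteristic 2, which that proof leaves open.

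\medskip
\noindent{\bf The modular Saxl problem:}
Over a field of characteristic 2 the Specht module $\Sp(\rho)$ is simple and projective. Its tensor square therefore decomposes as
\[
\Sp(\rho)\otimes\Sp(\rho)\cong\bigoplus_{\la}G(\rho,\rho,\la)\,\PP(\la),
\]
where $\la$ runs over the 2-regular partitions of $n$ and $\PP(\la)$ is the projective cover of the simple module $\DD(\la)$. These multiplicities determine the Kronecker coefficients, since $g(\rho,\rho,\mu)=\sum_\la G(\rho,\rho,\la)d_{\mu\la}$, where the $d_{\mu\la}$ are the decomposition numbers. Bessenrodt, Bowman and Sutton proposed the following.

\begin{conjS}[\cite{BBS21}]
We have $G(\rho,\rho,\la)>0$ for every $2$-regular partition $\la$ of $n$.
\end{conjS}

They proved this when $\la$ satisfies Carter's criterion, so that $\DD(\la)$ is itself a Specht module. Harman and Ryba \cite{HR23} proved the analogous statement for the tensor cube. Positivity of Kronecker coefficients shows only that $\DD(\la)$ is a composition factor of the square, whereas the conjecture asks for a quotient. The proof in \cite{OAI26} runs into the same difficulty. For example, its first step removes a strip of $k$ nodes, and to produce a quotient in this way one needs a vector of $\DD(\la)$ fixed by $\Sym_k$. The basic spin module has no non-zero vector fixed even by $\Sym_3$.

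\medskip
\noindent{\bf A trace criterion:}
Put $d=\lceil k/2\rceil$ and let
\[
\hooks=(h_1,\dots,h_d),\qquad h_j=2k+3-4j,
\]
be the principal hook lengths of $\rho$. We say that $\alpha$ is a {\sf coarsening} of a partition $\beta$ if the parts of $\beta$ can be divided into groups whose sums are the parts of $\alpha$. Pak, Panova and Vallejo \cite[Lemma 1.3]{PPV16} showed that $g(\rho,\rho,\mu)>0$ if $\chi^\mu$ is non-zero on the class $\hooks$, and Bessenrodt \cite{Bes18} found a second such class using spin characters. Our main theorem is a modular test of this kind which may be run on any of exponentially many classes.

\begin{thmA}
Suppose that some permutation whose cycle type is a coarsening of $\hooks$ has non-zero trace on $\DD(\la)$. Then $G(\rho,\rho,\la)>0$. In particular, $G(\rho,\rho,\la)>0$ whenever $\la$ is itself a coarsening of $\hooks$.
\end{thmA}

The second statement can be checked without knowing any decomposition numbers, and it already gives at least $2^{d-1}$ non-isomorphic summands.

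\medskip
\noindent{\bf Partitions with few rows:}
A 2-regular partition of $n$ has at most $k$ parts. For those with at most a small fixed fraction of this number, Theorem A applies unless the shortest rows are crowded together. We have not optimised the constants.

\begin{thmB}
Let $\la$ be a $2$-regular partition of $n$ with $\ell\leq k/1000$ parts. If the $j$th smallest part of $\la$ is at least $1000j$ for every $j$, then $G(\rho,\rho,\la)>0$.
\end{thmB}

There is no condition on the differences $\la_i-\la_{i+1}$, which are what Carter's criterion constrains. For instance, Theorem B covers the basic spin module for large $k$, and more generally the near-rectangular partitions $(a+\ell-1,\dots,a+1,a)$ with $\ell\leq k/1000$. It misses a proportion $O(\ell^2/n)$ of the 2-regular partitions with $\ell$ parts (Corollary~\ref{proportion}). For two parts we can deal with the exceptions as well.

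\begin{thmC}
If $k\geq139$, then $G(\rho,\rho,\la)>0$ for every $2$-regular partition $\la$ of $n$ with at most two parts.
\end{thmC}

\noindent{\bf The method:}
The two tensor factors play different roles. We sum a product of three matrix coefficients over $\Sn$ and sort the terms by double cosets of a hyperoctahedral subgroup. These double cosets are unions of two matchings. The first factor vanishes unless the union consists of paths of lengths $h_1,\dots,h_d$. The second counts, modulo 2, the ways of laying these paths out as rook paths in the staircase, and so determines how their ends are labelled. A single double coset survives, and the labelled ends may then be joined up as we please.

Counting over double cosets to detect blocks of defect zero goes back to Robinson \cite{Rob83}. The quadratic forms $v\mapsto\langle tv,v\rangle$ attached to involutions $t$ were studied by Gow and Murray \cite{GM18,Mur18}. The zigzag of $2k-1$ nodes along the rim of $\rho$ also appears in \cite{OAI26}, where it is used differently. We do not reach partitions with many rows, nor most of those having both several long rows and very short ones; see Subsection~\ref{limits}.

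\section{The staircase module in characteristic 2}

All simple modules of $\Sn$ in characteristic 2 are defined and absolutely simple over $\mathbb F_2$, so we work over this field. We follow \cite{Jam78}. The permutation module $\MM(\la)$ has the tabloids as an orthonormal basis, and $\Sp(\la)$ is spanned by the polytabloids $e_{\sf t}$. For 2-regular $\la$, the module $\DD(\la)=\Sp(\la)/(\Sp(\la)\cap\Sp(\la)^\perp)$ inherits a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$.

We write $S=\Sp(\rho)=\DD(\rho)$ and $[n]=\{1,\dots,n\}$, and we let $[\rho]=\{(r,c)\mid r,c\geq1,\ r+c\leq k+1\}$ be the Young diagram of $\rho$.

\subsection{Matrix coefficients}
As $S\otimes S$ is projective, we have
\[
G(\rho,\rho,\la)=\dim\Hom_{\Sn}(S\otimes S,\DD(\la)).
\]
For a subgroup $H$ put $N_H=\sum_{h\in H}h$. As $S$ is projective, its space of $H$-fixed vectors is $S^H=N_HS$.

\begin{lem}\label{test}
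Suppose that $a,b\in S$ and $x,x'\in\DD(\la)$ satisfy
\[
\sum_{g\in\Sn}\langle a,ga\rangle\langle b,gb\rangle\langle x,gx'\rangle\neq0.
\]
Then $G(\rho,\rho,\la)>0$.
\end{lem}

\begin{proof}
The invariant vector $N_{\Sn}(a\otimes b\otimes x')$ of $S\otimes S\otimes\DD(\la)$ is non-zero. Since $S$ is self-dual, it defines a non-zero homomorphism $S\otimes S\to\DD(\la)$.
\end{proof}

We view a $\rho$-tabloid as a map $T\colon[n]\to[k]$ which takes the value $i$ exactly $k+1-i$ times. Two such tabloids $T$ and $T'$ are {\sf transversal} if $p\mapsto(T(p),T'(p))$ is a bijection $[n]\to[\rho]$. The form is non-degenerate on $S$, so we may define $v_T\in S$ to be the orthogonal projection of $T\in\MM(\rho)$. Note that $gv_T=v_{gT}$.

\begin{lem}\label{transversal}
We have $\langle v_T,v_{T'}\rangle=1$ if and only if $T$ and $T'$ are transversal.
\end{lem}

\begin{proof}
Let $\sf t$ be a $\rho$-tableau whose $c$th column has entries $T'^{-1}(c)$, and let $Y$ be its column stabiliser. Both $e_{\sf t}$ and $v_{T'}$ lie in $S^Y$. Both are non-zero, the latter because $T'$ occurs in some polytabloid. Since $S$ is projective, $\dim S^Y$ may be computed in characteristic zero, where it is the Kostka number $K_{\rho\rho}=1$. Hence $v_{T'}=e_{\sf t}$, and $\langle v_T,v_{T'}\rangle$ is the coefficient of $T$ in $e_{\sf t}$. This is 1 precisely when $T$ takes the values $1,\dots,k+1-c$ on the $c$th column of $\sf t$, for every $c$.
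\end{proof}

\subsection{Characteristic vectors}
Let $V$ be an $\mathbb F_2$-space with a non-degenerate symmetric form, and let $A$ be a self-adjoint operator on $V$. The map $v\mapsto\langle Av,v\rangle$ is linear. Hence there is a unique vector $w(A)\in V$ with
\[
\langle w(A),v\rangle=\langle Av,v\rangle\qquad\text{for all }v\in V.
\]

\begin{lem}\label{wu}
For self-adjoint $A$ and $B$ we have $\langle w(A),w(B)\rangle=\tr(AB)$.
\end{lem}

\begin{proof}
Both sides are bilinear, and the self-adjoint operators are spanned by the maps $A_u\colon v\mapsto\langle u,v\rangle u$. We have $w(A_u)=u$ and $\tr(A_uA_{u'})=\langle u,u'\rangle^2=\langle u,u'\rangle$.
\end{proof}

An element $t\in\Sn$ with $t^2=1$ acts on each simple module $D$ as a self-adjoint operator. We write $w_D(t)$ for the corresponding vector. Since $gw_D(t)=w_D(gtg^{-1})$, this vector is fixed by the centraliser of $t$. If also $t'^2=1$, then
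\begin{equation}\label{wutrace}
\langle w_D(t),gw_D(t')\rangle=\tr_D(t\cdot gt'g^{-1}).
\end{equation}

\subsection{The parity of the staircase character}

\begin{lem}\label{parity}
Let $y\in\Sn$ have cycle type $\alpha$.
\begin{itemize}
\item[$(i)$] If $\chi^\rho(y)$ is odd, then the parts of $\alpha$ are odd and distinct.
\item[$(ii)$] If $\alpha$ has exactly $d$ parts and these are distinct, then $\chi^\rho(y)$ is odd if and only if $\alpha=\hooks$.
\end{itemize}
\end{lem}

\begin{proof}
The number $n!\,\chi^\rho(y)/(\chi^\rho(1)|C_{\Sn}(y)|)$ is an integer, and $n!/\chi^\rho(1)$ is odd. So if $\chi^\rho(y)$ is odd then $|C_{\Sn}(y)|$ is odd, which gives $(i)$.

For $(ii)$, put $a_i=k+1-2i$. Giambelli's formula \cite[I.3, Example 9]{Mac95} reads
\[
s_\rho=\det\big(s_{(a_i|a_j)}\big)_{1\leq i,j\leq d}.
\]
The only term of $s_{(a|b)}$ consisting of a single power sum is $\pm p_{a+b+1}/(a+b+1)$. Comparing coefficients of $p_\alpha$, we find that $\chi^\rho(y)$ is a sum of signs, one for each $\pi\in\Sym_d$ such that the numbers $a_i+a_{\pi(i)}+1$ are the parts of $\alpha$. This set of permutations is closed under inversion. It contains no element of order two, since such an element would give a repeated part. Hence its size is odd if and only if it contains the identity, that is, if and only if $\alpha=\hooks$.
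\end{proof}

\section{Involutions and rook paths}

Since the $h_j$ are odd, we have $n\equiv d\pmod 2$. Fix $t\in\Sn$ with $t^2=1$ having exactly $d$ fixed points $z_1,\dots,z_d$. Let $H$ be the group of permutations which commute with $t$ and fix every $z_j$. Thus $H\cong\Sym_2\wr\Sym_{(n-d)/2}$.

\subsection{Double cosets}
For $g\in\Sn$, let $\Gamma(g)$ be the graph on $[n]$ with a red edge for each 2-cycle of $t$ and a blue edge for each 2-cycle of $gtg^{-1}$. The vertices with no red edge are the $z_j$, and those with no blue edge are the $gz_j$.

The components of $\Gamma(g)$ are $d$ alternating paths, together with some alternating cycles. We count an isolated vertex as a path and a double edge as a cycle. A path with $a$ vertices supports one $a$-cycle of the permutation $t\cdot gtg^{-1}$. A cycle with $2a$ vertices supports two $a$-cycles.

\begin{defn}
We call $g$ {\sf principal} if $\Gamma(g)$ consists of $d$ paths having $h_1,\dots,h_d$ vertices. As $h_j$ is odd, the $j$th path then runs from $z_{\sigma(j)}$ to $gz_{\sigma'(j)}$ for some $\sigma,\sigma'\in\Sym_d$. We call $(\sigma,\sigma')$ the {\sf labelling} of $g$. We fix a principal element $g_0$ with labelling $(1,1)$.
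\end{defn}

\begin{lem}\label{cosets}
The principal elements with a given labelling form a single double coset $HgH$. For such $g$, the map $H\times H\to HgH$, $(h,h')\mapsto hgh'$, is a bijection.
\end{lem}

\begin{proof}
We have $\Gamma(hgh')=h\Gamma(g)$, with the same labels on the ends. Conversely, let $g$ and $g'$ be principal with the same labelling. There is a colour-preserving isomorphism $h\colon\Gamma(g)\to\Gamma(g')$ which fixes each $z_j$ and sends $gz_j$ to $g'z_j$. Then $h\in H$ and $g'^{-1}hg\in H$.

Finally, if $hgh'=g$, then $h$ is an automorphism of $\Gamma(g)$ which fixes an end of every path. Hence $h=1$, and so $h'=1$.
\end{proof}

\subsection{The first tensor factor}
Put $w=w_S(t)$, which lies in $S^H$.

\begin{prop}\label{first}
We have $\langle w,gw\rangle=1$ if and only if $g$ is principal.
\end{prop}

\begin{proof}
By \eqref{wutrace}, $\langle w,gw\rangle$ is the parity of $\chi^\rho(y)$, where $y=t\cdot gtg^{-1}$. If this is odd, then $y$ has distinct cycle lengths by Lemma~\ref{parity}$(i)$. Hence $\Gamma(g)$ has no cycles, and $y$ has exactly $d$ cycles. Lemma~\ref{parity}$(ii)$ now gives both implications.
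\end{proof}

\subsection{The second tensor factor}
Put $r_j=k+2-2j$ for $1\leq j\leq d$. These are the indices of the rows of $\rho$ of odd length. Define
\[
u=\sum_Tv_T,
\]
where $T$ runs over the $\rho$-tabloids which are constant on the 2-cycles of $t$ and satisfy $T(z_j)=r_j$ for all $j$. This set of tabloids is stable under $H$, so $u\in S^H$.

\begin{prop}\label{second}
Let $g$ be principal. Then $\langle u,gu\rangle=1$ if and only if $g$ has labelling $(1,1)$.
\end{prop}

\begin{proof}
Let $(\sigma,\sigma')$ be the labelling of $g$. By Lemma~\ref{transversal}, $\langle u,gu\rangle$ is the parity of the number of bijections $[n]\to[\rho]$ with the following properties:
\begin{itemize}
\item the ends of each red edge go to the same row, and $z_j$ goes to row $r_j$;
\item the ends of each blue edge go to the same column, and $gz_j$ goes to column $r_j$.
\end{itemize}
Such a bijection lays out each path of $\Gamma(g)$ as the path of a rook moving alternately along columns and rows.

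Let $B_k$ be the bipartite graph with vertices $R_1,\dots,R_k,C_1,\dots,C_k$ and an edge $R_rC_c$ for each $(r,c)\in[\rho]$. By a trail we mean a walk with no repeated edge. The bijections above correspond to the tuples $(\gamma_1,\dots,\gamma_d)$ of trails which partition the edges of $B_k$, where $\gamma_j$ has $h_j$ edges and runs from $R_{r_{\sigma(j)}}$ to $C_{r_{\sigma'(j)}}$.

We first cancel the tuples in which some trail visits a vertex twice. Take the first such trail, with vertices $y_0,y_1,\dots$. Let $q$ be least such that $y_q=y_p$ for some $p<q$, and reverse the segment $y_p,\dots,y_q$. This segment is a cycle of length at least four, so the trail changes. Its edge set and its ends are unchanged, and so are the indices $p$ and $q$. We have therefore defined an involution without fixed points.

It remains to count the tuples in which no trail repeats a vertex. The trail $\gamma_1$ has $h_1=2k-1$ edges, so it is a Hamiltonian path of $B_k$. Its ends must be $R_k$ and $C_k$, as these vertices have degree one. Hence $\sigma(1)=\sigma'(1)=1$.

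The path begins $R_k,C_1$. The neighbours of $R_{k-1}$ are $C_1$ and $C_2$, so the path uses both of these edges. This accounts for both edges of the path at $C_1$, so $R_{k-2}$ is joined to $C_2$ and $C_3$, and so on. Thus
\[
\gamma_1=(R_k,C_1,R_{k-1},C_2,\dots,R_1,C_k).
\]
The edges of $\gamma_1$ are the nodes with $r+c\in\{k,k+1\}$, and the remaining edges are those of $B_{k-2}$. The numbers $h_2,h_3,\dots$ and $r_2,r_3,\dots$ are the numbers $h_1,h_2,\dots$ and $r_1,r_2,\dots$ belonging to $k-2$. By induction on $k$, there is exactly one such tuple if $\sigma=\sigma'=1$, and there is none otherwise.
\end{proof}

\begin{eg}
For $k=5$ we have $\hooks=(9,5,1)$. The surviving tuple is shown below, with each node marked by the index of its trail.
\[
\begin{array}{ccccc}
3&2&2&1&1\\
2&2&1&1&\\
2&1&1&&\\
1&1&&&\\
1&&&&
\end{array}
\]
\end{eg}

\section{The trace criterion}

We now multiply the two functions of the previous section.

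\begin{thm}\label{key}
Suppose that $x,x'\in\DD(\la)$ are fixed by $H$ and satisfy $\langle x,g_0x'\rangle\neq0$. Then $G(\rho,\rho,\la)>0$.
\end{thm}

\begin{proof}
Since $S$ is projective, we can write $u=N_Hu_0$ with $u_0\in S$. Consider the sum
\[
\sum_{g\in\Sn}\langle w,gw\rangle\,\langle u_0,gu_0\rangle\,\langle x,gx'\rangle.
\]
The first and third factors are constant on each double coset $HgH$. By Proposition~\ref{first}, only the principal double cosets contribute. For such a double coset, Lemma~\ref{cosets} gives
\[
\sum_{g'\in HgH}\langle u_0,g'u_0\rangle=\langle N_Hu_0,gN_Hu_0\rangle=\langle u,gu\rangle.
\]
By Proposition~\ref{second}, this is 1 for $Hg_0H$ and 0 for every other principal double coset. The whole sum is therefore $\langle x,g_0x'\rangle$, and Lemma~\ref{test} applies.
\end{proof}

To apply the theorem we need classes on which the trace of $\DD(\la)$ does not vanish.

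\begin{lem}\label{triangular}
Let $\la$ be $2$-regular. Then some permutation whose cycle type is a coarsening of $\la$ has non-zero trace on $\DD(\la)$.
\end{lem}

\begin{proof}
Let $y$ have cycle type $\la=(\la_1,\dots,\la_\ell)$. Choose one point in each cycle of $y$, and let $\Sym_\ell$ permute these points. For $\pi\in\Sym_\ell$, the cycle type $\alpha(\pi)$ of $\pi y$ is the coarsening of $\la$ determined by the cycles of $\pi$.

Let $m_\la$ be the monomial symmetric function. Expanding the power sums gives
\[
\sum_{\pi\in\Sym_\ell}\sgn(\pi)\,p_{\alpha(\pi)}
=\sum_{i_1,\dots,i_\ell\text{ distinct}}x_{i_1}^{\la_1}\cdots x_{i_\ell}^{\la_\ell}=m_\la,
\]
where the last equality holds because the parts of $\la$ are distinct. Hence $\sum_\pi\sgn(\pi)\chi^\mu(\pi y)$ is the coefficient of $s_\mu$ in $m_\la$. This is 1 for $\mu=\la$, and 0 unless $\mu\trianglelefteq\la$.

The decomposition matrix is unitriangular \cite[Section 12]{Jam78}, so in the Grothendieck group
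\[
[\DD(\la)]=[\Sp(\la)]+\sum_{\mu\vartriangleright\la}c_\mu[\Sp(\mu)]
\]
for some integers $c_\mu$. Taking traces modulo 2, we obtain $\sum_\pi\tr_{\DD(\la)}(\pi y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $D=\DD(\la)$, and let $\alpha$ be a coarsening of $\hooks$ on which the trace of $D$ is non-zero. We define permutations $s$ and $s'$ of $\{z_1,\dots,z_d\}$ as follows. For each part $h_{j_1}+\dots+h_{j_a}$ of $\alpha$, let $s$ contain the transpositions
\[
(z_{j_1}\,z_{j_2}),\ (z_{j_3}\,z_{j_4}),\ \dots,
\]
and let $s'$ contain the transpositions
\[
(z_{j_2}\,z_{j_3}),\ (z_{j_4}\,z_{j_5}),\ \dots.
\]
Then $ts$ and $ts'$ square to the identity and commute with $H$. Hence $x=w_D(ts)$ and $x'=w_D(ts')$ are fixed by $H$.

Now add to $\Gamma(g_0)$ the 2-cycles of $s$ as red edges and the 2-cycles of $g_0s'g_0^{-1}$ as blue edges. This joins the paths numbered $j_1,\dots,j_a$ end to end into one alternating path. It follows that $ts\cdot g_0ts'g_0^{-1}$ has cycle type $\alpha$. By \eqref{wutrace} we have $\langle x,g_0x'\rangle\neq0$, and Theorem~\ref{key} gives the first statement.

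The second statement follows from Lemma~\ref{triangular}, since a coarsening of a coarsening of $\hooks$ is again a coarsening of $\hooks$.
\end{proof}

Merging $h_1$ with an arbitrary subset of $\{h_2,\dots,h_d\}$ gives $2^{d-1}$ different 2-regular coarsenings. This is the lower bound stated in the introduction.

\section{Partitions with few rows}

Write $\mathcal H=\{h_1,\dots,h_d\}=\{c+4i\mid 0\leq i<d\}$, where $c\in\{1,3\}$. Put $M=h_1+h_d$. Then
\[
4d-2\leq M\leq4d+2,\qquad n=dM/2.
\]
Theorem B follows from Theorem A and the next proposition.

\begin{prop}\label{packing}
Let $a_1\leq\dots\leq a_\ell$ be integers with sum $n$. Suppose that $d\geq500\ell$ and that $a_j\geq1000j$ for all $j$. Then $\mathcal H$ can be partitioned into sets with sums $a_1,\dots,a_\ell$.
\end{prop}

\begin{proof}
Put $d'=\lfloor d/2\rfloor$. For $0\leq i<d'$, we call $\{c+4i,\,M-c-4i\}$ the {\sf couple} of index $i$. We shall allocate elements of $\mathcal H$ to the $a_j$. A couple is {\sf intact} if neither of its members has been allocated. An unallocated element which is not in an intact couple is {\sf loose}. At the start there is at most one loose element. The {\sf deficit} of $a_j$ is $a_j$ minus the sum of the elements allocated to it.

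For $j=1,\dots,\ell-1$ in turn, we do the following.
\begin{itemize}
\item[(a)] As long as the deficit of $a_j$ is at least $560j+M$ and a loose element exists, we allocate a loose element to $a_j$.
\item[(b)] The deficit is still at least $560j$. We write it as $r+N_jM$, where $N_j\geq0$ and $560j\leq r<560j+M$.
\item[(c)] We allocate to $a_j$ at most seven elements with sum $r$, these being the smaller members of distinct intact couples.
\end{itemize}

\smallskip
\noindent{\bf Step (c) is possible.}
Choose $s\in\{4,5,6,7\}$ with $sc\equiv r\pmod4$, and put $R=(r-sc)/4$. Then
\[
134j\leq R<140j+d.
\]
We need $s$ distinct indices of intact couples with sum $R$. At most $7(j-1)$ couples have been broken so far, and $R/8+7j\leq d'$. We may therefore choose $s-2$ indices of intact couples in the interval $[R/8,R/8+7j)$. Let $R'$ be $R$ minus their sum. Then
\[
15j\leq 3R/8-35j\leq R'\leq3R/4<105j+3d/4.
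\]
The number of pairs $0\leq i<i'<d'$ with $i+i'=R'$ is at least $\min\{R'/2,\ d'-1-R'/2\}$. Since $d\geq500(j+1)$, this minimum is at least $7j$. The pairs are disjoint and fewer than $7j$ indices are unavailable, so one of the pairs can be used.

\smallskip
\noindent{\bf Completing the partition.}
After these steps, let $N$ be the number of intact couples and let $L$ be the sum of the loose elements. Comparing totals gives
\[
L+NM=a_\ell+(N_1+\dots+N_{\ell-1})M.
\]
It suffices to show that $L\leq a_\ell$. For then we can give $N_j$ intact couples to $a_j$ for each $j<\ell$, and give everything else to $a_\ell$.

Let $j_0$ be the largest $j<\ell$ for which no loose element remained at the end of (a), and put $j_0=0$ if there is no such $j$. From that point on, at most $7(\ell-j_0)$ elements are ever loose, and each is less than $M$. For $j_0<j<\ell$, step (a) used up loose elements with sum greater than $a_j-560\ell-M$. Therefore
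\[
L\leq a_\ell+(\ell-j_0)(8M+560\ell)-\sum_{j>j_0}a_j.
\]
The $a_j$ are increasing, so the average of those with $j>j_0$ is at least
\[
n/\ell=dM/(2\ell)\geq250M\geq8M+560\ell.
\]
Hence $L\leq a_\ell$, as required.
\end{proof}

\begin{cor}\label{proportion}
Let $\ell\leq k/1000$. Among the $2$-regular partitions of $n$ with $\ell$ parts, the proportion not covered by Theorem B is at most $6000\,\ell^2/n$.
\end{cor}

\begin{proof}
We have $\ell^2/n\leq2\cdot10^{-6}$. Let $q_r$ be the number of 2-regular partitions of $n$ with $r$ parts, and let $2\leq r\leq\ell$. Starting from such a partition with $r-1$ parts, we can split one part in two so as to keep all parts distinct in at least $n/2-(r-1)^2\geq n/4$ ways. Each resulting partition arises in at most $\binom r2$ ways. Hence
\[
q_{r-1}\leq(2\ell^2/n)\,q_r.
\]

Suppose that the $j$th smallest part of $\la$ is less than $1000j$. Then $j<\ell$, because $\la_1\geq n/\ell\geq1000\ell$. There are at most $\binom{1000j}{j}\leq(1000e)^j$ choices for the $j$ smallest parts. Given these, adding them to $\la_1$ is an injection into the 2-regular partitions of $n$ with $\ell-j$ parts. The proportion in question is therefore at most
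\[
\sum_{j\geq1}(2000e\,\ell^2/n)^j\leq6000\,\ell^2/n.\qedhere
\]
\end{proof}

\section{Two-part partitions}

The two-part partitions which are not coarsenings of $\hooks$ have a very short second row when $k$ is large. We treat them by a different argument.

\subsection{Partitions with a long first row}
The following lemma is a characteristic 2 form of Ikenmeyer's triangular construction \cite{Ike15}; compare \cite[Lemma 4.1]{Slo26}.

\begin{lem}\label{young}
The module $\MM(\rho)$ is a quotient of $S\otimes S$. Consequently $G(\rho,\rho,\la)>0$ if $\DD(\la)$ has a non-zero vector fixed by a Young subgroup of type $\rho$.
\end{lem}

\begin{proof}
Consider the homomorphism $S\otimes S\to\MM(\rho)$ given by
\[
a\otimes b\longmapsto\sum_T\langle a,v_T\rangle\langle b,v_T\rangle\,T.
\]
Identify $[n]$ with $[\rho]$, and let $\sf R$ and $\sf C$ be the tabloids $(r,c)\mapsto r$ and $(r,c)\mapsto c$. By Lemma~\ref{transversal}, the image of $v_{\sf R}\otimes v_{\sf C}$ is the sum of the tabloids transversal to both. One such tabloid is $T_0(r,c)=k+2-r-c$.

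For any such tabloid $T$, each of the pairs $(r,c)$, $(r,T(r,c))$ and $(c,T(r,c))$ runs once over $[\rho]$. Hence the integer
\[
\sum_{(r,c)\in[\rho]}\big(r+c+T(r,c)-k-2\big)^2
\]
does not depend on $T$. It is zero for $T_0$, so $T=T_0$. The image therefore contains a single tabloid, which generates $\MM(\rho)$. The second statement follows by Frobenius reciprocity.
\end{proof}

\begin{prop}\label{longrow}
Let $\la$ be $2$-regular with $n-\la_1+\la_2\leq d$. Then $G(\rho,\rho,\la)>0$.
\end{prop}

\begin{proof}
We may assume that $\la_2>0$. Divide $[n]$ into blocks of sizes $1,2,\dots,k$. There are $d$ blocks of odd size, and there are $n-\la_1+\la_2$ nodes in the first $\la_2$ columns of $\la$. Assign to each of these nodes its own block of odd size.

Let $\gamma$ be a choice of one point from each assigned block. Let ${\sf t}_\gamma$ be a $\la$-tableau with these points in the corresponding nodes. The polytabloid $e_{{\sf t}_\gamma}$ depends only on $\gamma$, and
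\[
x=\sum_\gamma e_{{\sf t}_\gamma}\in\Sp(\la)
\]
is fixed by the Young subgroup of the blocks. By Lemma~\ref{young}, it suffices to show that $x\notin\Sp(\la)^\perp$.

Fix one choice $\gamma_0$. Let $\sf s$ be the tableau of shape $(\la_2,\la_3,\dots)$ formed by the lower rows of ${\sf t}_{\gamma_0}$, and let ${\sf s}^*$ be obtained from $\sf s$ by reversing each row. Extend ${\sf s}^*$ to a $\la$-tableau ${\sf t}^*$ whose first row begins with $\la_2$ points taken from blocks of even size. There are at least $d$ such points, so this is possible.

No tabloid occurring in $x$ has a point from an even block below its first row. So the only tabloids of $e_{{\sf t}^*}$ which contribute to $\langle x,e_{{\sf t}^*}\rangle$ are those of $e_{{\sf s}^*}$, with the first row restored. The coefficient in $x$ of such a tabloid is its coefficient in $e_{\sf s}$, multiplied by the number of ways to choose the points for the nodes in the first row. That number is odd. Hence
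\[
\langle x,e_{{\sf t}^*}\rangle=\langle e_{\sf s},e_{{\sf s}^*}\rangle.
\]
The right-hand side is 1 because the rows of $\sf s$ have distinct lengths, by the calculation in the proof of \cite[Lemma 10.4]{Jam78}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\la=(n-b,b)$. We have $d\geq70$, so Proposition~\ref{longrow} applies if $b\leq35$. By Theorem A, it remains to show that every $b$ with $36\leq b\leq n/2$ is a sum of distinct elements of $\mathcal H$.

The sums of $a$ distinct elements of $\mathcal H$ are exactly the integers congruent to $ac$ modulo 4 in the interval
\[
\big[\,a(2a-2+c),\ a(4d-2a-2+c)\,\big].
\]
The values $a=1,2,3,4$ cover all residues modulo 4, and their intervals begin at or below 36. The progressions for $a$ and $a+4$ leave no gap provided that $d\geq a+4+(5+c)/a$, and this holds whenever $a\leq d/2$. For $a>d/2$ the interval ends at or above $n/2$. The result follows.
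\end{proof}

\subsection{Limits of the method}\label{limits}
Theorem A cannot give the whole conjecture. For $k=4$ we have $\hooks=(7,3)$, and $\DD(9,1)$ has trace zero on both coarsenings $(7,3)$ and $(10)$. This particular module is covered by Proposition~\ref{longrow}, but we have not been able to combine the two arguments.

The reason is that Theorem~\ref{key} lets us join the $d$ paths in any way, but does not let us cut them. Very short rows of $\la$ call for cuts, and so do partitions with more than $d$ parts. A version of Proposition~\ref{second} which also located prescribed cut points along the paths would prove the Strengthened Saxl Conjecture in full.

\end{document}
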